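\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\LR}[1]{\langle #1\rangle}

\title[A short proof of radial well-posedness for qDNLS]
{A short proof of the well-posedness for a system of quadratic derivative
nonlinear Schr\"odinger equations with radial initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the radial form of the Colin--Colin system of quadratic derivative
nonlinear Schr\"odinger equations in two and three dimensions. We give a short
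proof of the low regularity well-posedness and scattering theorem of Hirayama,
Kinoshita and Okamoto, including its endpoints. In two dimensions, one
application of the Cauchy--Schwarz inequality, weighted by the area of the
frequency triangle, replaces the angular decompositions and the nonlinear
Loomis--Whitney inequality. The only dispersive estimate that we quote is the
classical Strichartz estimate.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the system
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline v),
\end{cases}
\qquad t>0,\ x\in\R^d,
\end{equation}
with $\C^d$-valued unknowns and nonzero real coefficients
$\alpha,\beta,\gamma$. Colin and Colin \cite{CC} derived it to describe
laser-plasma interaction. Its scaling critical Sobolev index is
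$s_c=\frac d2-1$, and its resonances are governed by
\[
\theta:=\alpha\beta\gamma\Big(\frac1\alpha-\frac1\beta-\frac1\gamma\Big),
\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]

We begin with the known results for $d=2,3$ and $\kappa\ne0$. Hirayama
\cite{Hi} proved well-posedness in $H^s$ for $s\ge s_c$ if $\theta>0$, and for
$s\ge1$ if $\theta\le0$. For $\theta<0$, Hirayama and Kinoshita \cite{HK}
lowered the requirement to $s\ge\frac12$, $s>s_c$. The flow map fails to be
$C^2$ for $s<1$ if $\theta=0$, and for $s<\frac12$ if $\theta<0$ \cite{Hi}.

Hirayama, Kinoshita and Okamoto \cite{HKO} showed that symmetry improves these
thresholds. They substituted $w=\nabla W$, which gives
\begin{equation}\label{rad}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\Delta W)v,\\
(i\p_t+\beta\Delta)v=-(\Delta\overline W)u,\\
(i\p_t+\gamma\Delta)\nabla W=\nabla(u\cdot\overline v),\\
(u,v,[W])|_{t=0}\in\mathcal H^s(\R^d):=
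(H^s_{\rm rad})^d\times(H^s_{\rm rad})^d\times\widetilde H^{s+1}_{\rm rad}.
\end{cases}
\end{equation}
Here $H^s_{\rm rad}$ is the space of radial functions in $H^s(\R^d)$. The space
$\widetilde H^{s+1}_{\rm rad}$ consists of the radial tempered distributions
$W$ with $\nabla W\in (H^s)^d$, taken modulo constants and normed by
$\|\nabla W\|_{H^s}$. Our aim is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{HKO}}]\label{main}
Suppose that $\kappa\ne0$.
\begin{enumerate}
\item[(i)] The problem \eqref{rad} is locally well-posed in
$\mathcal H^s(\R^2)$ if $\theta=0$ and $s\ge\frac12$, or if $\theta<0$ and
$s>0$.
\item[(ii)] It is locally well-posed in $\mathcal H^s(\R^3)$ if $\theta\le0$
and $s\ge\frac12$.
\item[(iii)] Under the assumptions of {\rm(ii)}, it is globally well-posed for
small data in $\mathcal H^s(\R^3)$, and these solutions scatter in
$\mathcal H^s(\R^3)$.
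\end{enumerate}
\end{thm}

A precise formulation is given in Theorem~\ref{precise}. We never use the sign
of $\theta$, only whether it vanishes.

For $d=2$, the proof in \cite{HKO} takes place in Bourgain spaces and
decomposes in frequency, modulation and angle. Large modulations are handled by
the bilinear Strichartz estimate. For small modulations there is one argument
for $\theta=0$ and another for $\theta<0$. The latter uses a Whitney
decomposition in angle and two estimates from \cite{HK}, whose main tool is the
nonlinear Loomis--Whitney inequality \cite{BCW,BHT}. For $d=3$, \cite{HKO}
indicates how to insert Shao's radial Strichartz estimate \cite{Sh} into the
$U^2$, $V^2$ argument of \cite{Hi}.

We use one function space and one trilinear estimate for all three parts of the
theorem. If one frequency is much smaller than the other two, the estimate
follows from the H\"older, Sobolev and Strichartz inequalities. If the
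frequencies $\xi_1,\xi_2,\xi_3$ are comparable and $d=3$, it follows from an
explicit formula for radial waves. The main new point is the remaining case
$d=2$, where we apply the Cauchy--Schwarz inequality with a power of
$|\xi_1\wedge\xi_2|$ as the weight. This quantity is the Jacobian of the map
from the angle between $\xi_1$ and $\xi_2$ to $\xi_1\cdot\xi_2$, and so both
resulting integrals can be done in polar coordinates. The same computation
covers $\theta=0$ and $\theta\ne0$.

\begin{rem}
The closest result to Lemma~\ref{comparable} for $d=2$ that we know, besides
\cite{HKO}, is the convolution estimate of \cite[Theorem 3.4]{HKO2}. It treats
general radial hypersurfaces and angular regularity by a geometric argument.
For paraboloids its hypotheses require $\theta\ne0$, and the observation that
two of the group velocities are then separated appears there. Cauchy--Schwarz
arguments for such convolutions go back to \cite{KPV,Tao}; see \cite{COS} for
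versions in which the multiplier is split between the two factors.

The remaining ingredients are known in substance, and we prove what we need.
The space of bounded quadratic variation and Lemma~\ref{Vlemma} come from
\cite{KoTa,HHK}, and the square-summed norm follows \cite{HTT}. The use of
$\kappa\ne0$ in Lemma~\ref{separated} is taken from \cite{Hi}. The bound
\eqref{L3} is due to Shao \cite{Sh} (see also \cite{GW}), and the idea of using
it for \eqref{rad} is from \cite{HKO}. We derive it from the radial case of the
Kato--Yajima estimate \cite{KY}, in the spirit of \cite{Vi,HiKu}.
\end{rem}

\noindent{\bf Notation.}
We write $\widehat f$ and $\widetilde u$ for the Fourier transforms in space
and in space-time. We set $|D|=(-\Delta)^{1/2}$ and
$\LR y=(1+|y|^2)^{1/2}$. The operators $P_N$ and $P_{<N}$ are the sharp Fourier
projections onto $N\le|\xi|<2N$ and $|\xi|<N$. Sums over $M$ or $N$ run over
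$2^{\Z}$. For $s\ge0$ we give $H^s$ the equivalent norm
$(\sum_N\LR N^{2s}\|P_Nf\|_{L^2}^2)^{1/2}$. ``Radial'' always refers to the
variable $x$. Implicit constants may depend on the coefficients and the
exponents, but not on $N$ or on the length of the time interval.

Section 2 proves the trilinear estimate, and Section 3 deduces
Theorem~\ref{main} from it.

\section{Trilinear estimates}

Let $d\in\{2,3\}$ and $(\sigma_1,\sigma_2,\sigma_3):=(-\alpha,\beta,\gamma)$.
Then
\[
\theta=\sigma_1\sigma_2\sigma_3
\Big(\frac1{\sigma_1}+\frac1{\sigma_2}+\frac1{\sigma_3}\Big),\qquad
\kappa=(\sigma_1+\sigma_2)(\sigma_2+\sigma_3)(\sigma_3+\sigma_1)
\]
are symmetric in the three indices. We assume $\kappa\ne0$ from now on.

\begin{defn}
Let $0<T\le\infty$, $\sigma\ne0$ and $s\in\R$. For a right-continuous function
$u:[0,T)\to L^2(\R^d)$, put $g(t)=e^{-it\sigma\Delta}u(t)$ and
\begin{align*}
\|u\|_{V_\sigma}^2&:=\sup_{0\le t_0<\dots<t_n<T}
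\Big(\|g(t_0)\|_{L^2}^2+\sum_{k=1}^n\|g(t_k)-g(t_{k-1})\|_{L^2}^2\Big),\\
\|u\|_{Y^s_\sigma}^2&:=\sum_N\LR N^{2s}\|P_Nu\|_{V_\sigma}^2 .
\end{align*}
The spaces $V_\sigma$ and $Y^s_\sigma$ consist of the functions for which these
norms are finite. We extend $u$ and $g$ by zero outside $[0,T)$. We call $u$
\emph{dyadically finite} if only finitely many $P_Nu$ are nonzero.
\end{defn}

By Plancherel's theorem,
\begin{equation}\label{basic}
\|m(D)u\|_{V_\sigma}\le\|m\|_{L^\infty}\|u\|_{V_\sigma},\qquad
\sup_t\|u(t)\|_{L^2}^2\le\|u\|_{V_\sigma}^2\le\sum_N\|P_Nu\|_{V_\sigma}^2 .
\end{equation}
Throughout this section, $a$ is an exponent such that
\begin{equation}\label{a}
\begin{cases}
\frac12\le a\le1&\text{if }d=3,\\
a=\frac12&\text{if }d=2,\ \theta=0,\\
0<a\le\frac12&\text{if }d=2,\ \theta\ne0 .
\end{cases}
\end{equation}
The following estimate is the core of the proof.

\begin{prop}\label{key}
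Let $T<\infty$. Suppose that $s_1+s_2+s_3\ge a$ and that $s_j+s_k\ge0$ for
$j\ne k$. Then all radial, dyadically finite $u_j\in Y^{s_j}_{\sigma_j}$
satisfy
\begin{equation}\label{keyest}
\Big|\iint u_1u_2\,|D|u_3\,dxdt\Big|
\lesssim T^{(a-s_c)/2}\prod_{j=1}^3\|u_j\|_{Y^{s_j}_{\sigma_j}} .
\end{equation}
\end{prop}

We recall the Strichartz estimate in the three cases that we use.

\begin{prop}[see \cite{KT}]\label{Str}
If $(n,q,r)$ is $(1,6,6)$, $(2,4,4)$ or $(3,4,3)$, then
$\|e^{it\sigma\Delta}f\|_{L^q_tL^r_x(\R\times\R^n)}
\lesssim\|f\|_{L^2(\R^n)}$.
\end{prop}

\begin{lemm}\label{Vlemma}
Let $u\in V_\sigma$ and $g(t)=e^{-it\sigma\Delta}u(t)$.
\begin{enumerate}
\item[(i)] Let $2<q<\infty$, and let $g$ take values in a subspace $E$ of
$L^2$. If $\|e^{it\sigma\Delta}f\|_{L^q([0,T);L^r)}\le K\|f\|_{L^2}$ for all
$f\in E$, then $\|u\|_{L^q_tL^r_x}\lesssim K\|u\|_{V_\sigma}$.
\item[(ii)] For $h\in\R$, we have
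$\|g(\cdot+h)-g\|_{L^2_{tx}}^2\lesssim\min\{|h|,T\}\|u\|_{V_\sigma}^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\|u\|_{V_\sigma}=1$.

(i) Given $k\ge0$, put $t_0=0$ and
$t_{j+1}=\inf\{t\in(t_j,T):\|g(t)-g(t_j)\|_{L^2}>2^{-k}\}$. If the set is
empty, put $t_{j+1}=T$ and stop. By right continuity, $g$ moves by at least
$2^{-k}$ between consecutive times $t_j<T$, so there are at most $4^k+1$
intervals $[t_j,t_{j+1})$. Let $g_k=g(t_j)$ on each of them, and let
$g_{-1}=0$. Then $\sup_t\|g-g_k\|_{L^2}\le2^{-k}$, and $g_k-g_{k-1}$ is an
$E$-valued step function with $O(4^k)$ steps of norm $O(2^{-k})$. Hence
\[
\|u\|_{L^q_tL^r_x}\le\sum_{k\ge0}
\|e^{it\sigma\Delta}(g_k-g_{k-1})\|_{L^q_tL^r_x}
\lesssim K\sum_{k\ge0}4^{k/q}2^{-k}\lesssim K .
\]

(ii) We may assume $h>0$. The left side equals
\[
\int_0^h\sum_{n\in\Z}\|g(t+(n+1)h)-g(t+nh)\|_{L^2}^2\,dt\le2h,
\]
and it is also at most $4\|g\|_{L^2_{tx}}^2\le4T$.
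\end{proof}

Fix a Schwartz function $\chi$ on $\R$ with $\int\chi=1$ and
$\widehat\chi$ supported in $[-1,1]$. For $L>0$ we split
$u=u^\flat+u^\sharp$, where
\[
u^\flat(t):=e^{it\sigma\Delta}\int L\chi(Lh)g(t-h)\,dh .
\]
The space-time Fourier transform of $u^\flat$ is supported in
$|\tau+\sigma|\xi|^2|\le L$.

\begin{cor}\label{Vcor}
Let $T=1$, $2\le r\le\frac{2d}{d-1}$ and $0<b<\frac12$. Then, uniformly in $L$,
\begin{align}
\|u\|_{L^4_tL^r_x}+\|u^\flat\|_{L^4_tL^r_x}+L^{1/2}\|u^\sharp\|_{L^2_{tx}}
&\lesssim\|u\|_{V_\sigma},\label{flat}\\
\big\|\LR{\tau+\sigma|\xi|^2}^b\,\widetilde u\big\|_{L^2_{\tau\xi}}
&\lesssim\|u\|_{V_\sigma}.\label{Xb}
\end{align}
\end{cor}

\begin{proof}
The bound for $u$ follows from Proposition~\ref{Str} and
Lemma~\ref{Vlemma}(i), by interpolation with $L^4([0,1);L^2)$. The function
$u^\flat$ is an average of time translates of the functions
$e^{ih\sigma\Delta}u$, which have the same $V_\sigma$ norm as $u$. So
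Minkowski's inequality gives the bound for $u^\flat$. Together with
Lemma~\ref{Vlemma}(ii), it also gives
$\|u^\sharp\|_{L^2_{tx}}\lesssim\|u\|_{V_\sigma}\int L|\chi(Lh)||h|^{1/2}dh$.
This proves \eqref{flat}. Finally, \eqref{Xb} follows from
Lemma~\ref{Vlemma}(ii), the bound $\|u\|_{L^2_{tx}}\le\|u\|_{V_\sigma}$, and
the Plancherel identity
\[
\big\||\tau+\sigma|\xi|^2|^b\,\widetilde u\big\|_{L^2_{\tau\xi}}^2
=c_b\int\|g(\cdot+h)-g\|_{L^2_{tx}}^2\frac{dh}{|h|^{1+2b}} .\qedhere
\]
\end{proof}

In the next two subsections, $T=1$ and $N>0$ is arbitrary. The integral
$\iint u_1u_2u_3$ is a constant multiple of the integral of
$\prod_j\widetilde u_j(\tau_j,\xi_j)$ over
\[
\Gamma:=\{\tau_1+\tau_2+\tau_3=0,\ \xi_1+\xi_2+\xi_3=0\}.
\]
We write $\mu_j:=\tau_j+\sigma_j|\xi_j|^2$.

\subsection{The estimate for comparable frequencies}

\begin{lemm}\label{comparable}
Let $u_j\in V_{\sigma_j}$, $j=1,2,3$, be radial, with frequencies in
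$|\xi|\sim N$. Then
\[
\Big|\iint u_1u_2u_3\,dxdt\Big|\lesssim
N^{a-1}\prod_{j=1}^3\|u_j\|_{V_{\sigma_j}} .
\]
\end{lemm}

\begin{proof}[Proof for $d=2$]
Put $\e=a/3$ and fix $b<\frac12$ with $\e+2b>1$. In particular $b>\frac14$. We
use two calculus inequalities, both uniform in $c\in\R$:
\begin{align}
\int_\R|y|^{-p}\LR{y-c}^{-q}dy&\lesssim1
\qquad(0<p<1,\ p+q>1),\label{calc1}\\
\int_\R\LR y^{-2b}\LR{y-c}^{-2b}dy&\lesssim\LR c^{1-4b}.\label{calc2}
\end{align}
Let $f_j=\LR{\mu_j}^b|\widetilde u_j|$. These functions are radial in $\xi$. By
\eqref{Xb}, it suffices to prove
\[
J:=\int_{\Gamma,\ |\xi_j|\sim N}\ \prod_{j=1}^3
\frac{f_j(\tau_j,\xi_j)}{\LR{\mu_j}^b}
\lesssim N^{3\e-1}\prod_{j=1}^3\|f_j\|_{L^2}.
\]

Put $\eta=\sigma_1\xi_1-\sigma_2\xi_2$. We may assume that
\begin{equation}\label{eta}
|\eta|^{6\e-1}\lesssim N^{6\e-1}
\end{equation}
on the domain of integration. If $\theta=0$, this is trivial because $6\e=1$.
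If $\theta\ne0$, then $6\e\le1$, and on $\Gamma$ we have
\[
\frac{\sigma_1\xi_1-\sigma_2\xi_2}{\sigma_2}
+\frac{\sigma_1\xi_1-\sigma_3\xi_3}{\sigma_3}
=\frac{\theta}{\sigma_2\sigma_3}\,\xi_1 .
\]
So one of the two numerators on the left has size $\gtrsim N$. We split the
domain accordingly and exchange the indices $2$ and $3$ in the second part.

Let $A:=|\xi_1\wedge\xi_2|=|\xi_1\wedge\xi_3|$, where
$\xi\wedge\xi'=\det(\xi,\xi')$. This is twice the area of the triangle with
sides $\xi_1,\xi_2,\xi_3$. The Cauchy--Schwarz inequality gives
$J^2\le J_1J_2$, where
\[
J_1:=\int f_1^2f_2^2\,\frac{A^{1-2\e}}{\LR{\mu_3}^{2b}},\qquad
J_2:=\int f_3^2\,\frac{A^{2\e-1}}{\LR{\mu_1}^{2b}\LR{\mu_2}^{2b}},
\]
and both integrals are over the same domain as $J$.

In $J_1$, fix $\tau_1,\tau_2,\xi_1$ and $|\xi_2|$, and integrate first in the
angle $\vartheta$ from $\xi_1$ to $\xi_2$. Since $f_2$ is radial, $f_1f_2$ does
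not depend on $\vartheta$. Put $m=|\xi_1||\xi_2|\sim N^2$ and
$y=\xi_1\cdot\xi_2=m\cos\vartheta$. Then
\[
|dy|=A\,|d\vartheta|,\qquad A^2=m^2-y^2\ge m(m-|y|),\qquad
\mu_3=2\sigma_3y+c,
\]
with $c$ independent of $\vartheta$. By \eqref{calc1},
\[
\int_0^{2\pi}\frac{A^{1-2\e}}{\LR{\mu_3}^{2b}}\,d\vartheta
\le2m^{-\e}\int_{-m}^m\frac{dy}{(m-|y|)^\e\LR{2\sigma_3y+c}^{2b}}
\lesssim N^{-2\e}.
\]
Therefore $J_1\lesssim N^{-2\e}\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2$.

In $J_2$, fix $\tau_3$ and $\xi_3$. By \eqref{calc2}, the integration in
$\tau_1$ gives $\LR{\mu_1+\mu_2}^{1-4b}$. Since $\sigma_1+\sigma_2\ne0$, we can
change variables from $\xi_1$ to
$\eta=(\sigma_1+\sigma_2)\xi_1+\sigma_2\xi_3$. We have
\[
A=\frac{|\eta\wedge\xi_3|}{|\sigma_1+\sigma_2|},\qquad
\mu_1+\mu_2=\frac{|\eta|^2+\sigma_1\sigma_2|\xi_3|^2}{\sigma_1+\sigma_2}-\tau_3 .
\]
Now let $\vartheta$ be the angle from $\xi_3$ to $\eta$, and let $y=|\eta|^2$,
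so that $d\eta=\frac12\,dy\,d\vartheta$. By \eqref{eta},
\[
A^{2\e-1}\sim(N|\eta||\sin\vartheta|)^{2\e-1}
\lesssim N^{8\e-2}\,y^{-2\e}\,|\sin\vartheta|^{2\e-1}.
\]
The last factor is integrable in $\vartheta$. Since $2\e+(4b-1)>1$,
\eqref{calc1} yields
\[
J_2\lesssim N^{8\e-2}\|f_3\|_{L^2}^2\,
\sup_c\int_0^\infty y^{-2\e}\LR{y-c}^{1-4b}dy
\lesssim N^{8\e-2}\|f_3\|_{L^2}^2 .
\]
Multiplying the bounds for $J_1$ and $J_2$ proves the claim.
\end{proof}

\begin{proof}[Proof for $d=3$]
Let $f$ be radial, with frequencies in $|\xi|\sim N$. We first show that
\begin{equation}\label{L3}
\|e^{it\sigma\Delta}f\|_{L^3(\R\times\R^3)}\lesssim N^{-1/6}\|f\|_{L^2}.
\end{equation}
By rescaling time we may take $\sigma=1$. Fourier inversion gives
$e^{it\Delta}f(x)=\varphi(t,|x|)/|x|$, where
\[
\varphi(t,r)=\int_0^\infty e^{-it\lambda^2}\sin(r\lambda)F(\lambda)\,d\lambda,
\qquad F(\lambda)=c\lambda\widehat f(\lambda),\qquad
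\|F\|_{L^2}\sim\|f\|_{L^2}.
\]
As a function on $\R\times\R$, $\varphi$ solves the one-dimensional free
Schr\"odinger equation, so $\|\varphi\|_{L^6}\lesssim\|f\|_{L^2}$ by
Proposition~\ref{Str}. Plancherel's theorem in $t$ gives
\[
\int_0^\infty\!\!\int_\R\frac{|\varphi|^2}{r^{4/3}}\,dtdr
=\pi\int_0^\infty\frac{|F(\lambda)|^2}{\lambda}
\int_0^\infty\frac{\sin^2(r\lambda)}{r^{4/3}}\,dr\,d\lambda
\sim N^{-2/3}\|f\|_{L^2}^2 .
\]
Now \eqref{L3} follows from H\"older's inequality:
\[
\frac1{4\pi}\|e^{it\Delta}f\|_{L^3}^3=\iint\frac{|\varphi|^3}{r}
\le\Big(\iint\frac{|\varphi|^2}{r^{4/3}}\Big)^{3/4}
\Big(\iint|\varphi|^6\Big)^{1/4}\lesssim N^{-1/2}\|f\|_{L^2}^3 .
\]

On $[0,1)\times\R^3$, Bernstein's inequality also bounds the $L^3$ norm of
$e^{it\sigma\Delta}f$ by $CN^{1/2}\|f\|_{L^2}$. Since
$\min\{N^{-1/6},N^{1/2}\}\le N^{(a-1)/3}$, Lemma~\ref{Vlemma}(i) gives
$\|u_j\|_{L^3_{tx}}\lesssim N^{(a-1)/3}\|u_j\|_{V_{\sigma_j}}$. We conclude by
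H\"older's inequality.
\end{proof}

\subsection{The estimate for separated frequencies}

The next lemma does not need radial symmetry.

\begin{lemm}\label{separated}
There is $\delta\in(0,1)$, depending only on the coefficients, with the
following property. If $u_j\in V_{\sigma_j}$, $u_1$ has frequencies in
$|\xi|<\delta N$, and $u_2,u_3$ have frequencies in $N\le|\xi|<4N$, then
\[
N\Big|\iint u_1u_2u_3\,dxdt\Big|\lesssim
\||D|^au_1\|_{V_{\sigma_1}}\|u_2\|_{V_{\sigma_2}}\|u_3\|_{V_{\sigma_3}} .
\]
\end{lemm}

\begin{proof}
For these frequencies we have, on $\Gamma$,
\[
\mu_1+\mu_2+\mu_3=\sum_j\sigma_j|\xi_j|^2
=(\sigma_2+\sigma_3)|\xi_2|^2+O(\delta N^2).
\]
Take $L=|\sigma_2+\sigma_3|N^2/8$. If $\delta$ is small, the absolute value of
this sum exceeds $3L$. Hence $\iint u_1^\flat u_2^\flat u_3^\flat=0$, and
\[
\iint u_1u_2u_3=\iint\big(u_1^\sharp u_2u_3+u_1^\flat u_2^\sharp u_3
+u_1^\flat u_2^\flat u_3^\sharp\big).
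\]
Define $p$ and $r$ by $\frac1p=\frac12-\frac ad$ and
$\frac1r=\frac12-\frac1{2p}$. Since $s_c\le a<\frac d2$, we have
$2<r\le\frac{2d}{d-1}$. Sobolev's inequality gives
$\|f\|_{L^p}\lesssim\||D|^af\|_{L^2}$ and
$\|f\|_{L^{2p}}\lesssim\||D|^af\|_{L^r}$. We apply H\"older's inequality to the
first term in
$L^2_tL^p_x\times L^4_tL^r_x\times L^4_tL^r_x$. In the other two terms we place
$u_1^\flat$ in $L^4_tL^{2p}_x$, the factor marked $\sharp$ in $L^2_{tx}$, and
the remaining factor in $L^4_tL^r_x$. The operator $|D|^a$ commutes with
$\flat$ and $\sharp$. So, by \eqref{flat}, each term is bounded by
$L^{-1/2}\sim N^{-1}$ times the required product of norms.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Suppose first that the $u_j$ are radial, that $u_1$ has frequencies in
$|\xi|<2N$, and that $u_2,u_3$ have frequencies in $N\le|\xi|<4N$. We claim that
\begin{equation}\label{block}
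N\Big|\iint u_1u_2u_3\,dxdt\Big|\lesssim T^{(a-s_c)/2}
\||D|^au_1\|_{V_{\sigma_1}}\|u_2\|_{V_{\sigma_2}}\|u_3\|_{V_{\sigma_3}} .
\end{equation}
Replacing $u_j(t,x)$ by $u_j(Tt,T^{1/2}x)$ and $N$ by $T^{1/2}N$ reduces this
to $T=1$. Then we apply Lemma~\ref{separated} to $P_{<\delta N}u_1$ and
Lemma~\ref{comparable} to the rest of $u_1$. By \eqref{basic}, the
$V_{\sigma_1}$ norm of that rest is
$\lesssim N^{-a}\||D|^au_1\|_{V_{\sigma_1}}$, and \eqref{block} follows. By
symmetry, \eqref{block} holds for every permutation of the indices.

Now expand $u_j=\sum_{N_j}P_{N_j}u_j$ in \eqref{keyest}. Sort the terms into
six groups according to the order of $N_1,N_2,N_3$, breaking ties by the index.
The operator $|D|$ will cost at most a factor $2\max_jN_j$ by \eqref{basic},
whichever function it acts on. So all the groups are treated alike, and we
consider $N_1\le N_2\le N_3$.

Write $N=N_2$. Only $N_3\in\{N,2N\}$ contributes. Summing over $N_1$ first
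produces $P_{<2N}u_1$ (or $P_{<N}u_1$, in a group where ties are excluded). For
$M\le N$, the assumptions on the $s_j$ give
$M^a\le\LR M^{s_1}\LR N^{s_2+s_3}$. Hence, by \eqref{basic},
\[
\||D|^aP_{<2N}u_1\|_{V_{\sigma_1}}\lesssim
\Big(\sum_{M\le N}M^{2a}\|P_Mu_1\|_{V_{\sigma_1}}^2\Big)^{1/2}
\le\LR N^{s_2+s_3}\|u_1\|_{Y^{s_1}_{\sigma_1}} .
\]
By \eqref{block}, the group contributes at most a constant times
\[
T^{(a-s_c)/2}\|u_1\|_{Y^{s_1}_{\sigma_1}}\sum_N\sum_{N_3\in\{N,2N\}}
\LR N^{s_2}\|P_Nu_2\|_{V_{\sigma_2}}
\LR{N_3}^{s_3}\|P_{N_3}u_3\|_{V_{\sigma_3}} .
\]
The Cauchy--Schwarz inequality in $N$ gives \eqref{keyest}.\qed

\section{Proof of the well-posedness}

We first remove the quotient space from \eqref{rad}. Let
$\mathcal R=\nabla|D|^{-1}$ and $s\ge0$. If
$[W]\in\widetilde H^{s+1}_{\rm rad}$, then $\widehat{\nabla W}(\xi)$ is
parallel to $\xi$. Thus $\nabla W=\mathcal R\phi$ for a unique scalar function
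$\phi$, which is radial and has the same $H^s$ norm as $\nabla W$. Conversely,
each $\phi\in H^s_{\rm rad}$ arises from
\[
W(x)=(2\pi)^{-d/2}\int\big(e^{ix\cdot\xi}-\mathbf 1_{|\xi|<1}\big)
|\xi|^{-1}\widehat\phi(\xi)\,d\xi ,
\]
where the part $|\xi|\ge1$ is understood in $L^2$. Since
$\Delta W=-|D|\phi$, the problem \eqref{rad} is equivalent to the following one
for $U=(u_1,u_2,u_3):=(\overline u,v,\phi)$, with radial data $U_0\in H^s$:
\begin{equation}\label{sym}
\begin{gathered}
(i\p_t+\sigma_j\Delta)u_j=F_j\quad(j=1,2,3),\\
F_1=-\overline{u_2|D|u_3},\qquad F_2=\overline{u_1|D|u_3},\qquad
F_3=\overline{|D|(u_1\cdot u_2)} .
\end{gathered}
\end{equation}

Let $Z^s_T$ be the Banach space of radial $U\in C([0,T);H^s)$ for which
$\|U\|_{Z^s_T}^2:=\sum_j\|u_j\|_{Y^s_{\sigma_j}}^2$ is finite. Dyadically
finite functions are dense in it. The free solution $SU_0$, with components
$e^{it\sigma_j\Delta}u_{0,j}$, satisfies
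$\|SU_0\|_{Z^s_T}=\|U_0\|_{H^s}$. For dyadically finite functions, let $B$ be
the symmetric real-bilinear map with
\[
B(U,U)_j(t)=-i\int_0^te^{i(t-t')\sigma_j\Delta}F_j(t')\,dt' .
\]
Proposition~\ref{bilinear} below extends $B$ continuously to
$Z^s_T\times Z^s_T$. A \emph{solution} is a function $U\in Z^s_T$ with
$U=SU_0+B(U,U)$.

For $s\ge\frac12$ this is the usual integral equation, because the $F_j$ are
continuous maps from $H^{1/2}$ to $H^{-3}$. For $s<\frac12$, as with Bourgain
spaces, the $F_j$ are the limits in space-time distributions of the nonlinear
terms of the frequency truncations of $U$.

Theorem~\ref{main} is contained in the following statement.

\begin{thm}\label{precise}
Let $\kappa\ne0$ and $d\in\{2,3\}$. Suppose that $s\ge\frac12$, or that $d=2$,
$\theta\ne0$ and $s>0$. All data below are radial.
\begin{enumerate}
\item[(1)] If $s>s_c$ and $R>0$, there is $T=T(R)>0$ such that \eqref{sym} has
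a solution in $Z^s_T$ whenever $\|U_0\|_{H^s}\le R$.
\item[(2)] If $d=3$ and $s=\frac12$, every $U_*\in H^{1/2}$ is the center of a
ball of data for which \eqref{sym} has a solution in $Z^s_T$, with a common
$T>0$.
\item[(3)] If $d=3$, there is $R>0$ such that \eqref{sym} has a solution in
$Z^s_\infty$ whenever $\|U_0\|_{H^s}\le R$. Moreover,
$e^{-it\sigma_j\Delta}u_j(t)$ converges in $H^s$ as $t\to\infty$.
\end{enumerate}
In each case the solution is unique in $Z^s_T$, and $U_0\mapsto U$ is Lipschitz
continuous from the ball of data to $Z^s_T$.
\end{thm}

We prove it by means of the following bilinear estimate.

\begin{prop}\label{bilinear}
Let $a$ satisfy \eqref{a}, let $s\ge0$, and put $s'=\max\{s,a\}$. Then
\begin{equation}\label{bil}
\|B(U,U')\|_{Z^s_T}\le C\,T^{(a-s_c)/2}\|U\|_{Z^{s'}_T}\|U'\|_{Z^s_T}.
\end{equation}
If $a=s_c$, this also holds for $T=\infty$, with the power of $T$ omitted.
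\end{prop}

\begin{proof}
Let $F\in C([0,T);L^2)$ be radial and put
$g(t)=\int_0^te^{-it'\sigma\Delta}F(t')\,dt'$. For each $N$ in a finite set,
choose finitely many times $0=t_{-1}\le t_0<\dots<t_n<T$, which may depend on
$N$. Define
\begin{gather*}
g_{N,k}=P_N\big(g(t_k)-g(t_{k-1})\big),\qquad
\Sigma=\sum_{N,k}\LR N^{2s}\|g_{N,k}\|_{L^2}^2,\\
h(t)=e^{it\sigma\Delta}\sum_{N,k}\LR N^{2s}\,
\mathbf 1_{[t_{k-1},t_k)}(t)\,g_{N,k}.
\end{gather*}
Then $\Sigma=\iint F\cdot\overline h$. Also
$\|h\|_{Y^{-s}_\sigma}^2\le4\Sigma$, since each step enters at most two nonzero
terms of a variation sum. Taking the supremum over all choices gives
\[
\|e^{it\sigma\Delta}g\|_{Y^s_\sigma}\le2\sup_h\Big|\iint F\cdot\overline h\Big| ,
\]
where $h$ is radial, dyadically finite, has bounded support in time, and
satisfies $\|h\|_{Y^{-s}_\sigma}\le1$.

Up to sign and complex conjugation, $\iint F_j\cdot\overline h$ is the integral
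$\iint(u_1\cdot u_2)|D|u_3$ with $u_j$ replaced by $h$. For dyadically finite
$U$ and $U'$, we apply Proposition~\ref{key} to each component of the polarized
terms, giving $U$, $U'$ and $h$ the regularities $s'$, $s$ and $-s$. If
$T=\infty$, we do so on a bounded interval containing the time support of $h$.
This proves \eqref{bil} on a dense set, and $B$ extends by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $\|B\|$ denote the norm of $B$ on $Z^s_T\times Z^s_T$. Suppose that
$G\in Z^s_T$ and $\rho>0$ satisfy
\begin{equation}\label{small}
\|B\|\rho\le\tfrac1{16},\qquad
\|B(G,\cdot)\|_{Z^s_T\to Z^s_T}\le\tfrac18,\qquad
\|B(G,G)\|_{Z^s_T}\le\tfrac\rho4 .
\end{equation}
Let $\|SU_0-G\|_{Z^s_T}\le\rho$ and $\Phi(U):=SU_0+B(U,U)$. For $U$ and $U'$ in
the closed ball of center $G$ and radius $2\rho$, expanding around $G$ gives
\begin{align*}
\|\Phi(U)-G\|_{Z^s_T}&\le\rho+\tfrac\rho4+\tfrac\rho2+\tfrac\rho4=2\rho,\\
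\|\Phi(U)-\Phi(U')\|_{Z^s_T}&=\|B(U+U',U-U')\|_{Z^s_T}
\le\tfrac12\|U-U'\|_{Z^s_T}.
\end{align*}
So $\Phi$ has a fixed point in this ball, and the fixed point depends on $U_0$
with Lipschitz constant $2$. It remains to arrange \eqref{small}.

For (1), take $a=\min\{s,\frac12\}$ if $d=2$ and $a=\min\{s,1\}$ if $d=3$. Then
\eqref{a} holds and $s_c<a\le s$, so $\|B\|\le CT^{(a-s_c)/2}$. We take $G=0$,
$\rho=R$, and $T$ small.

For (3), take $a=\frac12=s_c$ and $T=\infty$, so that $\|B\|\le C$. We take
$G=0$ and $\rho=R=1/(16C)$. The function $e^{-it\sigma_j\Delta}u_j(t)$ has
finite quadratic variation in $H^s$. It therefore satisfies the Cauchy
criterion as $t\to\infty$, which proves scattering.

For (2), we have $\|B\|\le C$ for every $T$, and we again put $\rho=1/(16C)$.
Choose $K$ with $\|U_*-P_{<K}U_*\|_{H^{1/2}}\le\rho/2$, and let
$G=SP_{<K}U_*$. By \eqref{bil} with $a=1$,
\[
\|B(G,\cdot)\|_{Z^{1/2}_T\to Z^{1/2}_T}\lesssim T^{1/4}\|P_{<K}U_*\|_{H^1}.
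\]
Hence \eqref{small} holds for small $T$, and all data within distance $\rho/2$
of $U_*$ are covered.

Finally, let $U,U'\in Z^s_T$ be solutions with the same data, and put
$H=U+U'$. If $U=U'$ on $[0,t_0]$, then $U-U'=B(H,U-U')$ on $[t_0,t_0+\ell)$,
with the Duhamel integral now starting at $t_0$. Our estimates are invariant
under time translation, and restriction in time does not increase the norms.
Thus $B(H,\cdot)$ has norm at most $\frac12$ on this interval, for some
$\ell>0$ independent of $t_0$. When $s>s_c$, this is immediate from
\eqref{bil}. When $s=s_c$, choose $K$ so that $H-P_{<K}H$ is small in
$Z^{1/2}_T$, and apply \eqref{bil} with $a=\frac12$ to this part and with $a=1$
to $P_{<K}H$. Hence $U=U'$ on $[t_0,t_0+\ell)$. By continuity and iteration,
$U=U'$ on $[0,T)$.
\end{proof}

\begin{rem}
For $d=2$, the solutions in \cite{HKO} are constructed in a Bourgain space
$X^{s,b}$ with $b>\frac12$. We do not prove estimates in that space. On a
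bounded time interval it is contained in $Y^s_\sigma$, since functions in
$H^b_tL^2_x$ have bounded quadratic variation. So our uniqueness class contains
the one in \cite{HKO}, and the two constructions give the same solutions.
\end{rem}

\end{document}
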